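# Signed zeros of rough Gaussian vector fields: correlation functions, curvature and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foltin expressed the correlation functions of the signed zeros of a differentiable Gaussian vector field through the curvature of an abstract manifold. We extend this result to non-differentiable fields in $d\ge2$ dimensions with roughness exponent $0<H<1$. For $H>1-2/d$ the signed zeros of the smoothed field converge, with all moments, to a charge density that does not depend on the cutoff. Its correlation functions of every order are given by the curvature formula. Deterministic degree theory reaches only $H>1-1/d$. Our threshold is sharp: for $H\le1-2/d$ the charge diverges, and after rescaling it tends to a conditionally Gaussian field of dipoles carried by the zero set.

## 1. Introduction

Vortices in films, extremal points of random surfaces and stagnation points of flows are all zeros of a vector field $u:\mathbb R^d\to\mathbb R^d$. A nondegenerate zero carries a charge, the sign of the Jacobian, and the charge density is
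$$\rho=\det(\partial_iu_j)\,\delta^d(u).\tag{1}$$
For Gaussian $u$, Foltin [1] showed that $\langle\rho(r_1)\cdots\rho(r_f)\rangle$ is the Pfaffian of the curvature of an $fd$-dimensional Riemann–Cartan manifold.

Many fields of interest have a power-law spectrum, with increments $|u(r)-u(r')|\sim|r-r'|^H$ and $H<1$. They have no Jacobian, and their zeros typically form a fractal of dimension $d(1-H)$. A short-distance cutoff $\varepsilon$ restores (1), but the number of zeros diverges as $\varepsilon\to0$. The question is whether opposite charges cancel well enough to leave a limit.

In this paper we show that the answer is decided by the sign of
$$\gamma=2-d(1-H).\tag{2}$$
For $\gamma>0$, which in the plane means every $H$, we construct $\rho$ and obtain all its correlation functions, including their behaviour at coinciding points (Theorem 1). For $\gamma\le0$ we show that the charge diverges, and we find its rate of growth and its limit law (Theorem 2). Gradient fields and incompressible fields are included.

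Two-point functions and screening for smooth fields were studied in [2, 3]. The curvature formula has a rigorous form for smooth Gaussian sections of vector bundles [4]. Moments of order $p$ of the number of zeros are finite for nondegenerate $C^p$ fields [5], and cumulants are treated in [6]. All these works need derivatives. Jacobians and degrees of Hölder maps are controlled deterministically for exponents above $1-1/d$ [7–9], and below that exponent the degree need not be integrable [9]. We know of no earlier construction of the charge density in the range $1-2/d<H\le1-1/d$, and of no earlier limit law below it.

Several tools are borrowed. Martingales indexed by a length scale come from multiplicative chaos [10], where Lacoin [11] used their quadratic variation to obtain white noise of random intensity. Local nondeterminism is due to Berman and Pitt [12]. Polynomial approximation is combined with Bézout's theorem, in a different way, in [5]. Mixed Gaussian limits involving local time are known for additive functionals of fractional Brownian motion [13].

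## 2. Correlation functions

Let $d\ge2$, $0<H<1$ and $q=d+2H$. We take $u=w+v$, with $w$ and $v$ independent centred Gaussian fields. The background $w$ may be inhomogeneous or zero; its covariance is bounded together with its derivatives of every order. The rough part is stationary,
$$\langle v(r)v(0)^T\rangle=\int e^{ik\cdot r}S(k)\,dk,\tag{3}$$
where the matrix $S(k)\ge0$ is real, symmetric and even in $k$. With $\hat k=k/|k|$, we assume
$$S(k)\le C(1+|k|)^{-q}I,\qquad S(k)\ge|k|^{-q}S_0(\hat k)\quad\text{for }|k|\ge k_0,\tag{4}$$
where $S_0\ge0$ is bounded and its integral over the unit sphere is positive definite. Independent components, gradient fields and incompressible fields correspond to $S_0$ proportional to $I$, $\hat k\hat k^T$ and $I-\hat k\hat k^T$.

Let $m$ be any real even Schwartz function with $m(0)=1$, and let $u^\varepsilon$ be $u$ smoothed by the Fourier multiplier $m(\varepsilon k)$. We write $\delta_\Omega$ for the centred Gaussian density with covariance $\Omega$, and $\delta_\omega$ when $\Omega=\omega I$. For a test function $\varphi\in C_c^1(\mathbb R^d)$ put
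$$\rho^{\varepsilon,\omega}(\varphi)=\int\varphi\,\det(\partial u^\varepsilon)\,\delta_\omega(u^\varepsilon)\,dr,\qquad
\rho^{\varepsilon,0}(\varphi)=\sum_{u^\varepsilon(r)=0}\varphi(r)\,\operatorname{sign}\det\partial u^\varepsilon(r).\tag{5}$$
The sum is finite for small $\varepsilon$, since a $C^2$ field with locally bounded one-point density has almost surely no degenerate zeros [14, Proposition 6.5].

To recall the result of [1], collect $u^\varepsilon(r_1),\dots,u^\varepsilon(r_f)$ into one vector $\mathbf u$. The metric and the curvature two-form on $(\mathbb R^d)^f$ are
$$g=\omega I+\langle\mathbf u\mathbf u^T\rangle,\qquad R=\langle d\mathbf u\wedge d\mathbf u^T\rangle-\langle d\mathbf u\,\mathbf u^T\rangle g^{-1}\wedge\langle\mathbf u\,d\mathbf u^T\rangle.\tag{6}$$
For $\varepsilon,\omega>0$, Foltin's formula reads
$$\Big\langle\prod_{\alpha=1}^f\rho^{\varepsilon,\omega}(\varphi_\alpha)\Big\rangle=\int\prod_\alpha\varphi_\alpha(r_\alpha)\,\mathcal E^{\varepsilon,\omega},\qquad \mathcal E^{\varepsilon,\omega}=\frac{\operatorname{Pf}R}{(2\pi)^{fd/2}\sqrt{\det g}},\tag{7}$$
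with $\operatorname{Pf}R=0$ for odd $fd$. It is Wick's theorem for $d\mathbf u_1\wedge\dots\wedge d\mathbf u_{fd}$, conditioned on $\mathbf u+\sqrt\omega\,\zeta=0$. Here and below, $\zeta$ denotes independent standard normal variables.

If $h$ is a smooth stationary field whose spectral density is an even scalar multiple of $S$, then at coinciding points
$$\langle\partial_ih_j\,h_l\rangle=0,\qquad\langle dh_j\wedge dh_l\rangle=0.\tag{8}$$
The first spectral integral is odd, and the second is symmetric in the two derivatives. Thus $v$ drops out of the diagonal blocks of $\langle d\mathbf u\,\mathbf u^T\rangle$ and $\langle d\mathbf u\wedge d\mathbf u^T\rangle$. If (3) is $C^2$ away from the origin, this rule defines a form $\mathcal E$ at $\varepsilon=\omega=0$ for distinct points. The difficulty is to control what happens when points meet.

Below, $\|\cdot\|_p$ is the $L^p$ norm of a random variable and $\|\varphi\|_{C^1}\le1$. Constants may depend on the law of $u$, on $m$, on the support of $\varphi$ and on the order of a moment. They never depend on $\varepsilon$, $\omega$ or the scale $\ell$.

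### 2.1. A martingale in the length scale

Fix a small $\ell_0$ and let $\varepsilon,\ell\le\ell_0$. We realize $v$ as the limit, for $\ell\downarrow0$, of Gaussian fields $v_\ell$ with spectral density $e^{-|\ell k|^{d+2}}S(k)$ and with independent increments in the time $\log(1/\ell)$. Let $u_\ell=(w+v_\ell)^\varepsilon$, and define
$$\begin{aligned}\Omega_\ell&=\omega I+\int\big(1-e^{-|\ell k|^{d+2}}\big)m(\varepsilon k)^2S(k)\,dk,\\ \Sigma_\ell(k)&=(d+2)|\ell k|^{d+2}e^{-|\ell k|^{d+2}}m(\varepsilon k)^2S(k).\end{aligned}\tag{9}$$
So $\Omega_\ell-\omega I$ is the covariance of the modes still missing, and $\Sigma_\ell$ is the spectral density added per unit time.

Put $\lambda=\max(\ell,\varepsilon)$ and $\tau=(\ell/\lambda)^{d+2}\le1$. Rescaling $k$ by $\lambda$ and using (4) gives
$$c(\omega+\tau\lambda^{2H})I\le\Omega_\ell\le C(\omega+\tau\lambda^{2H})I,\qquad\Sigma_\ell(k)\le\frac{C\tau\lambda^q}{(1+\lambda^2|k|^2)^{d}}\,I,\tag{10}$$
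$$\langle|u-u_\ell|^2\rangle\le C\lambda^{2H},\qquad\langle|\partial^\mu u_\ell|^2\rangle\le C_\mu\lambda^{2H-2|\mu|}\quad(|\mu|\ge1).\tag{11}$$
For the lower bound in (10), integrate over a shell $c_1\le\lambda|k|\le2c_1$ on which $m(\varepsilon k)\ge1/2$. Likewise, the shell $k_0\le|k|\le2k_0$ shows that $u_\ell(r)$ has covariance at least $cI$.

The central idea is to tie the width of the delta function to the missing modes:
$$M_\ell=\int\varphi\,\det(\partial u_\ell)\,\delta_{\Omega_\ell}(u_\ell)\,dr.\tag{12}$$
This is a martingale as $\ell$ decreases. Indeed, let $h=u_{\ell'}-u_\ell$ with $\ell'<\ell$. By (8), $h(r)$ and $\partial h(r)$ are independent. Averaging over $h(r)$ turns $\delta_{\Omega_{\ell'}}(u_\ell+h)$ into $\delta_{\Omega_\ell}(u_\ell)$. By (8) and Wick's theorem, averaging over $\partial h(r)$ turns $\det(\partial u_\ell+\partial h)$ into $\det\partial u_\ell$.

For $\varepsilon>0$ we have $M_\ell\to\rho^{\varepsilon,\omega}(\varphi)$ in probability as $\ell\to0$, because $u_\ell\to u^\varepsilon$ locally in $C^1$. When $\omega=0$, one uses $u_\ell$ as the integration variable near each of the finitely many nondegenerate zeros; elsewhere the integrand tends uniformly to zero.

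Let $\operatorname{cof}_{ij}$ be the cofactor of $\partial_iu_j$. Since $\partial_i\operatorname{cof}_{ij}=0$, the variation of $\delta_\Omega(u)\det\partial u$ in a direction $h$ is the divergence $\partial_i(\delta_\Omega(u)\operatorname{cof}_{ij}h_j)$. Itô's formula, in which the drift vanishes, therefore gives
$$dM_\ell=-\int A\cdot du_\ell\;dr,\qquad A_j=\delta_{\Omega_\ell}(u_\ell)\operatorname{cof}_{ij}(\partial u_\ell)\,\partial_i\varphi,\tag{13}$$
where $du_\ell$ is now the increment in scale. With $\hat A(k)=\int e^{-ik\cdot r}A\,dr$, the quadratic variation per unit time is
$$V_\ell=\int\hat A(k)^*\,\Sigma_\ell(k)\,\hat A(k)\,dk.\tag{14}$$

Cover the support of $\varphi$ by at most $C\lambda^{-d}$ lattice cubes $Q=r_Q+\lambda[0,1]^d$. Set $U_Q(y)=\lambda^{-H}u_\ell(r_Q+\lambda y)$ and $\sigma^2=C(\tau+\omega\lambda^{-2H})\ge\tau$, with $C\ge1$ as in (10). Define
$$X_Q=\int_{[0,1]^d}\delta_{\sigma^2}(U_Q)\,|\operatorname{cof}\partial U_Q|\,dy,\qquad T=\lambda^{d-Hd}\sum_QX_Q^2.\tag{15}$$
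Then $\int_Q|A|\le C\lambda^{1-H}X_Q$. The Fourier transform of $(1+|k|^2)^{-d}$ is bounded and decays exponentially. Hence
$$\lambda^q\int\frac{|\hat A(k)|^2\,dk}{(1+\lambda^2|k|^2)^d}\le C\lambda^{q-d}\sum_Q\Big(\int_Q|A|\Big)^2\le C\lambda^\gamma T,\tag{16}$$
and (10) yields $V_\ell\le C\tau\lambda^\gamma T$.

### 2.2. Three estimates

*A single cube.* For a smooth map $U$ on the unit cube, let $Z$ be one plus the supremum of its derivatives of orders $1,\dots,j+1$. Let $X$ be as in (15). We claim that, if $\eta>0$ and $j\ge(d^2-1)/\eta$, then
$$X\le C\min(\sigma,1)^{-1-\eta}\,Z^{2d}\,(1+|U(0)|)^{-d}.\tag{17}$$

If $|U(0)|$ exceeds a large multiple of $Z$, then $|U|\ge|U(0)|/2$ on the cube, and (17) follows from $\delta_{\sigma^2}(x)\le C|x|^{-d}$. Otherwise it suffices to prove $X\le C\min(\sigma,1)^{-1-\eta}Z^d$. This is clear for $\sigma\ge1$.

For $\sigma<1$, divide the cube into subcubes of side $\Delta\asymp\sigma^{(d+1)/j}$. On each, replace $U$ by its Taylor polynomial $P$ of degree $j$. The $C^1$ error is at most $CZ\Delta^j$, so the integrand changes by at most $C\sigma^{-d-1}\Delta^jZ^d\le CZ^d$.

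Now consider the cofactor that omits $\partial_i$ and $P_l$. Bound the Gaussian factor of $P_l$ by $\sigma^{-1}$. At fixed $y_i$, the cofactor is, up to sign, the Jacobian of a polynomial map in $d-1$ variables. By Bézout's theorem each value has at most $j^{d-1}$ regular preimages. The area formula then bounds the integral over these variables by $j^{d-1}$. Each subcube thus contributes at most $C\sigma^{-1}\Delta$. The total is $C\sigma^{-1}\Delta^{1-d}\le C\sigma^{-1-\eta}$, which proves (17).

*Local nondeterminism.* Given $r_1,\dots,r_n$, let $s_\alpha$ be the minimum of $1$ and the distances $|r_\alpha-r_\beta|$ with $\beta<\alpha$. Then, for any vectors $e_\beta$,
$$\Big\langle\Big(\sum_{\beta\le\alpha}e_\beta\cdot u(r_\beta)\Big)^2\Big\rangle\ge c_n\,s_\alpha^{2H}|e_\alpha|^2.\tag{18}$$
We give a proof because $S_0$ may be singular. By (4), the left side is at least
$$\int d\theta\int_{k_0}^\infty|F_\theta(t)|^2\,t^{-1-2H}dt,\qquad F_\theta(t)=S_0(\theta)^{1/2}\sum_{\beta\le\alpha}e_\beta e^{ity_\beta},$$
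where $y_\beta=\theta\cdot(r_\beta-r_\alpha)$. Outside a set of directions of measure at most $Cn\vartheta$, every $|y_\beta|$ with $\beta<\alpha$ is at least $x=\vartheta s_\alpha$.

The operation $F(t)\mapsto\frac12[F(t)+F(t+\pi/|y_\beta|)]$ removes the term $\beta$ and preserves constants. Applying all these operations writes $S_0^{1/2}e_\alpha$ as an average of translates of $F_\theta$, with shifts between $0$ and $n\pi/x$. Jensen's inequality and integration over $1/x<t<2/x$ give
$$|S_0(\theta)^{1/2}e_\alpha|^2\le x\int_{1/x}^{(2+n\pi)/x}|F_\theta|^2\,dt.$$
For $\vartheta\le1/k_0$, the inner integral above is therefore at least $cx^{2H}|S_0^{1/2}e_\alpha|^2$. For small $\vartheta$, the integral of $S_0$ over the retained directions is at least $cI$. This proves (18).

*Several cubes.* Let $U_\alpha(y)=\lambda^{-H}u_\ell(r_\alpha+\lambda y)$, with corresponding quantities $Z_\alpha$. Let $Y$ be a centred vector, jointly Gaussian with these fields, with covariance $\Xi$ and density $p_Y$. For every power $b$ and every $x$,
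$$p_Y(x)\,\Big\langle\prod_{\alpha=1}^nZ_\alpha^b\;\Big|\;Y=x\Big\rangle\le C(\det\Xi)^{-1/2}.\tag{19}$$
To see this, note that each derivative of $U_\alpha$ has bounded variance by (11). Conditioning lowers the variance and, by the Cauchy–Schwarz inequality, produces a mean of at most $C(x^T\Xi^{-1}x)^{1/2}$. Sobolev embedding bounds the conditional moment by a polynomial in this quantity, which the exponential in $p_Y$ absorbs.

Take $Y_\alpha=U_\alpha(0)+\zeta_\alpha$. From now on, $g$ denotes the covariance of $(u(r_\alpha))_\alpha$, that is, the metric at $\varepsilon=\omega=0$. The first bound in (11) gives $\Xi\ge c(\lambda^{-2H}g+I)$. Writing the determinant as a product of conditional determinants and using (18), we get $\det\Xi\ge c\prod_\alpha(1+s_\alpha/\lambda)^{2Hd}$.

The integrable function $W(x)=(1+|x|)^{-2d}$ satisfies $W(x)\le C\langle W(x+\zeta)\rangle$. So (19) implies
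$$\Big\langle\prod_{\alpha=1}^nZ_\alpha^b\,W(U_\alpha(0))\Big\rangle\le C\prod_{\alpha=1}^n\Big(\frac{\lambda}{\lambda+s_\alpha}\Big)^{Hd}.\tag{20}$$
The points are allowed to coincide.

### 2.3. Removal of the cutoff

Expand $T^n$ and apply (17) and (20). Since $Hd<d$, each successive sum $\lambda^d\sum_{Q_\alpha}(\lambda+s_\alpha)^{-Hd}$ is bounded. Thus $\|T\|_n\le C\tau^{-1-\eta}$ for every $n$.

The first moment is smaller. We apply (17) to only one factor of $X_Q^2$. For the other we use (19) with $Y=U_Q(y)+\sigma\zeta$ and $x=0$, which gives $\langle Z^b\delta_{\sigma^2}(U_Q(y))\rangle\le C\lambda^{Hd}$. Hence $\|T\|_1\le C\tau^{-(1+\eta)/2}$.

With $\kappa=1/(2n-1)$, Hölder's inequality gives
$$\|T\|_n\le\|T\|_1^{\kappa}\,\|T\|_{2n}^{1-\kappa}\le C\tau^{-(1+\eta)(1-\kappa/2)}.$$
For small $\eta$ the exponent is greater than $-1$. We conclude that, for some $c_n>0$,
$$\|V_\ell\|_n\le C\tau^{c_n}\lambda^\gamma.\tag{21}$$
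The factor $\tau^{c_n}$ makes the scales below $\varepsilon$ summable, even for a sharp delta function. For $\varepsilon\le\ell$, the Burkholder–Davis–Gundy and Minkowski inequalities now give
$$\|\rho^{\varepsilon,\omega}(\varphi)-M_\ell\|_{2n}^2\le C\int_0^\ell\|V_s\|_n\frac{ds}s\le C\Big(\varepsilon^\gamma+\int_\varepsilon^\ell s^{\gamma-1}ds\Big).\tag{22}$$

**Theorem 1.** *Assume (4) and $H>1-2/d$.*

*(a) Let $\varepsilon>0$ and $\omega\ge0$ tend to zero in any manner. Then $\rho^{\varepsilon,\omega}(\varphi)$ converges in every $L^p$, $p<\infty$, to a limit $\rho(\varphi)$ that does not depend on $m$. It satisfies $\|\rho(\varphi)\|_p\le C\|\varphi\|_{C^1}$, and it vanishes almost surely on the event that $u$ has no zero in the support of $\varphi$.*

*(b) For every $f$ and all test functions,*
$$\langle\rho(\varphi_1)\cdots\rho(\varphi_f)\rangle=\lim_{\varepsilon,\omega\downarrow0}\int\prod_\alpha\varphi_\alpha(r_\alpha)\,\mathcal E^{\varepsilon,\omega}.\tag{23}$$

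*(c) If (3) is $C^2$ away from the origin, then at distinct points*
$$\langle\rho(r_1)\cdots\rho(r_f)\rangle\,dr_1\cdots dr_f=\mathcal E=\frac{\operatorname{Pf}R}{(2\pi)^{fd/2}\sqrt{\det g}},\tag{24}$$
*with no cutoff in $g$ or $R$.*

*Proof.* For $\gamma>0$, the right side of (22) is at most $C\ell^\gamma$, uniformly in $\varepsilon\le\ell$ and $\omega$. At fixed $\ell$, the Gaussian variables in (12) converge as $\varepsilon,\omega\to0$, and $\Omega_\ell$ has a positive definite limit. So $M_\ell$ converges in every $L^p$ to its value at $\varepsilon=\omega=0$, which does not involve $m$. Letting $\ell\to0$ proves convergence and independence of $m$. Taking $\ell=\ell_0$ gives the bound.

Since $u^\varepsilon\to u$ locally uniformly, $\rho^{\varepsilon,0}(\varphi)$ is eventually zero when $u$ has no zero in the support of $\varphi$. This completes (a). Part (b) follows from (a) and (7).

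For (c), the smoothed covariance of $v$ converges in $C^2$ on compact sets avoiding the origin, and that of $w$ converges in $C^2$ on all compact sets. By (18), $g$ is invertible at distinct points. In view of (8), $\mathcal E^{\varepsilon,\omega}\to\mathcal E$ locally uniformly there. ∎

## 3. Density of dipoles at and below the threshold

Now let $\gamma\le0$ and $\omega=0$, so that we count the actual zeros of $u^\varepsilon$. In addition to (4), assume
$$|k|^qS(k)-S_\infty(\hat k)\to0\qquad(|k|\to\infty),\tag{25}$$
where $S_\infty$ is continuous and dominates a positive multiple of either $\hat k\hat k^T$ or $I-\hat k\hat k^T$. Every nonzero isotropic $S_\infty$ has this property.

The zero set carries a natural measure, the local time $L(\psi)=\lim_{s\to0}\int\psi\,\delta_s(u)\,dr$ [12]. We also need the approximation $\int\psi\,\delta_{\ell^{2H}}(u_\ell)\,dr$, with $\ell\to0$ and $\varepsilon/\ell$ bounded.

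The average of a product of $n$ such smeared delta functions, of either kind, is a Gaussian density at the origin. At distinct points it converges to $(2\pi)^{-nd/2}(\det g)^{-1/2}$. By (11) and (18), it is bounded by the locally integrable function $C\prod s_\alpha^{-Hd}$. Hence both approximations converge in $L^2$ to the same limit, and
$$\langle L(\psi)^n\rangle=(2\pi)^{-nd/2}\int\frac{\psi(r_1)\cdots\psi(r_n)}{\sqrt{\det g}}\,dr_1\cdots dr_n.\tag{26}$$

### 3.1. The contribution of one scale

For $z\ge0$, let $B$ be the smooth Gaussian field with stationary increments, $B(0)=0$, and spectral density
$$S_z^B(k)=e^{-|k|^{d+2}}m(zk)^2|k|^{-q}S_\infty(\hat k).$$
Suppose that $\ell\to0$ and $\varepsilon/\ell\to z$. Then $\ell^{-2H}\Omega_\ell$ tends to a positive definite matrix $\Omega^z$. Also $\ell^{-q}\Sigma_\ell(k/\ell)$ tends to the continuous function $\Sigma^z(k)=(d+2)|k|^{d+2}S^B_z(k)$ in the norm $\|\Sigma\|_*=\sup_k(1+|k|^2)^d|\Sigma(k)|$.

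For $a,e\in\mathbb R^d$ put
$$\mathcal A_j(y)=\delta_{\Omega^z}(a+B(y))\operatorname{cof}_{ij}(\partial B(y))\,e_i.$$
If $a$ is distributed according to Lebesgue measure, the law of $a+B$ is translation invariant. By Bochner's theorem, $\int da\,\langle\mathcal A(y)\mathcal A(0)^T\rangle$ is then the Fourier transform of a finite positive matrix measure $\mu_e$. Define a symmetric matrix $D(z)\ge0$ by
$$e\cdot D(z)e=\int\operatorname{tr}\big(\Sigma^z(k)\,\mu_e(dk)\big).\tag{27}$$
It is continuous in $z$, because $\Sigma^z$, $\Omega^z$ and the law of $B$ are. We claim that
$$\ell^{-\gamma}V_\ell\to L\big(\partial\varphi\cdot D(z)\partial\varphi\big)\quad\text{in }L^1.\tag{28}$$

To prove this, approximate $\Sigma^z$ in $\|\cdot\|_*$ by a real, symmetric, even $\Sigma'$ whose kernel $J(y)=\int e^{ik\cdot y}\Sigma'(k)\,dk$ is smooth and compactly supported. Here $\lambda\asymp\ell$ and $\langle T\rangle\le C$. By (16) and (27), replacing the rescaled spectral density by $\Sigma'$ changes each side of (28) by at most $C\|\Sigma^z-\Sigma'\|_*+o(1)$ in $L^1$. So it suffices to treat $\Sigma'$.

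The left side then becomes $\ell^{-Hd}\int F_r\,dr$, where
$$F_r=\int\mathcal A(0)\cdot J(y)\mathcal A(y)\,dy.$$
In this expression $a$, $B(y)$, $e$ and $\Omega^z$ are replaced, respectively, by
$$a_r=\ell^{-H}u_\ell(r),\qquad B_r(y)=\ell^{-H}\big(u_\ell(r+\ell y)-u_\ell(r)\big),\qquad\partial\varphi(r+\ell y),\qquad\ell^{-2H}\Omega_\ell.$$
The proposed limit is $L(\psi)$, with $\psi(r)=\int\operatorname{tr}(\Sigma'\,d\mu_{\partial\varphi(r)})$.

Put $F'_r=F_r-\psi(r)\delta_1(a_r)$. The subtracted term contributes $\int\psi\,\delta_{\ell^{2H}}(u_\ell)\,dr$, which tends to $L(\psi)$. It remains to show that $\ell^{-Hd}\int F'_r\,dr\to0$. We have $|F'_r|\le CZ^{2d}W(a_r)$, with $Z$ taken over a fixed larger cube. By (20),
$$\ell^{-2Hd}\,|\langle F'_rF'_{r'}\rangle|\le C|r-r'|^{-Hd}.\tag{29}$$

Fix $r\ne r'$. The covariance of $B_r$ with $u_\ell(r)$ or $u_\ell(r')$ is bounded by
$$C\ell^{-H}\int\min(1,\ell|k|)(1+|k|)^{-q}\,dk,$$
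which tends to zero. The covariance of $B_r$ with $B_{r'}$ tends to zero by the Riemann–Lebesgue lemma. Hence, given $a_r=a$ and $a_{r'}=a'$, the fields $B_r$ and $B_{r'}$ converge in law to independent copies of $B$. The convergence is locally in $C^1$, with tightness supplied by (11).

The density of $(a_r,a_{r'})$, multiplied by $\ell^{-2Hd}$, converges to the constant $(2\pi)^{-d}(\det g)^{-1/2}$. Estimate (19) provides uniform integrability and domination in $a,a'$. The limit of $\ell^{-2Hd}\langle F'_rF'_{r'}\rangle$ therefore factorizes into two integrals $\int da\,\langle F'\rangle$, and both vanish by the choice of $\psi$. Dominated convergence with (29) shows that $\ell^{-Hd}\int F'_r\,dr\to0$ in $L^2$. This proves (28).

### 3.2. Positivity

We show that $D(0)$ is positive definite. The support of the Gaussian matrix $\partial B(0)$ is a linear space. Its orthogonal complement consists of the matrices $N$ with $S_\infty(\hat k)N^Tk=0$ for all $k$. In the two cases of (25), such an $N$ is antisymmetric or scalar, respectively. So the support contains all symmetric or all traceless matrices. The determinant is thus a nonzero polynomial on the support, and $\partial B(0)$ is almost surely invertible.

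Suppose that $e\cdot D(0)e=0$. For $k\ne0$, $\Sigma^0(k)$ dominates a positive multiple of $kk^T$ or of $|k|^2I-kk^T$. By (27), the divergence, respectively the curl, of $\mathcal A$ then vanishes at $y=0$, almost surely and for almost every $a$.

Write $c_j=\operatorname{cof}_{ij}(\partial B)e_i$ and $p=\partial B(0)(\Omega^0)^{-1}a$. At the origin,
$$\partial_i\mathcal A_j=\delta_{\Omega^0}(a)\,(\partial_ic_j-p_ic_j).$$
As $a$ varies, $p$ ranges over $\mathbb R^d$. So either $p\cdot c$ or $p_ic_j-p_jc_i$ is independent of $p$. Each alternative forces $c=0$, and hence $e=0$.

### 3.3. The limit law

Define
$$\begin{aligned}N_\varepsilon&=\varepsilon^{\gamma},&D&=\int_0^\infty z^{-\gamma-1}D(z)\,dz&&(\gamma<0),\\ N_\varepsilon&=\log(1/\varepsilon),&D&=D(0)&&(\gamma=0).\end{aligned}\tag{30}$$

**Theorem 2.** *Assume (4), (25) and $H\le1-2/d$. Then $D$ is finite and positive definite. Put $\Lambda=L(\partial\varphi\cdot D\,\partial\varphi)$. As $\varepsilon\to0$,*
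$$N_\varepsilon^{-1/2}\rho^{\varepsilon,0}(\varphi)\to\sqrt\Lambda\;\zeta\tag{31}$$
*in law, jointly with $u$, where $\zeta$ is standard normal and independent of $u$. The rescaled odd moments tend to zero, and*
$$\frac{\langle\rho^{\varepsilon,0}(\varphi)^{2n}\rangle}{N_\varepsilon^{\,n}}\to\frac{(2n-1)!!}{(2\pi)^{nd/2}}\int\frac{\prod_{\alpha=1}^n(\partial\varphi\cdot D\,\partial\varphi)(r_\alpha)}{\sqrt{\det g}}\,dr_1\cdots dr_n.\tag{32}$$
*In particular, for $\varphi\ne0$ the charge $\rho^{\varepsilon,0}(\varphi)$ has no limit in law along any sequence $\varepsilon\to0$.*

*Proof.* We first show that the total quadratic variation satisfies
$$N_\varepsilon^{-1}\int_0^{\ell_0}V_\ell\,\frac{d\ell}\ell\to\Lambda\quad\text{in }L^1.\tag{33}$$
For $\gamma<0$, substitute $z=\varepsilon/\ell$ and use (28). By (21), $\varepsilon^{-\gamma}\langle V_\ell\rangle\le C\min(z^{-\gamma},z^{-c})$ for some $c>0$. This is integrable against $dz/z$, which justifies the limit and shows that $D$ is finite.

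For $\gamma=0$, the scales $\ell<\varepsilon$ contribute $O(1)$ to the integral. On the remaining scales substitute $\ell=\varepsilon^s$ with $0<s<1$. Then use (28) at $z=0$, again dominated by (21). In both cases, $D$ is positive definite by section 3.2 and the continuity of $D(z)$.

Let $\tilde M_\ell=N_\varepsilon^{-1/2}(M_\ell-M_{\ell_0})$, stopped when its quadratic variation $[\tilde M]$ reaches a level $b$. For real $x$,
$$E_\ell=\exp\big(ix\tilde M_\ell+\tfrac12x^2[\tilde M]_\ell\big)$$
is a bounded martingale, with terminal value $E_0$. At fixed $\ell>0$ it tends to $1$ in probability, because $N_\varepsilon\to\infty$. Thus $\langle YE_0\rangle\to\langle Y\rangle$ for every bounded $Y$ determined by $w$ and the scales above some $\ell>0$. By $L^1$ approximation, the same holds for every bounded $Y$.

Choose $Y=Y'\,1_{\{\Lambda<b\}}e^{-x^2\Lambda/2}$ with $Y'$ bounded. By (33), the probability that stopping occurs while $\Lambda<b$ tends to zero. Also $N_\varepsilon^{-1/2}M_{\ell_0}\to0$. Letting first $\varepsilon\to0$ and then $b\to\infty$, we obtain
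$$\big\langle Y'\exp\big(ixN_\varepsilon^{-1/2}\rho^{\varepsilon,0}(\varphi)\big)\big\rangle\to\big\langle Y'e^{-x^2\Lambda/2}\big\rangle,$$
which is (31).

By (22), the rescaled charges are bounded in every $L^p$. Their moments therefore converge, and (26) gives (32). Finally, $\langle\Lambda\rangle>0$ for $\varphi\ne0$, so the unscaled charges are not tight along any sequence. ∎

Given $u$, the limit (31) is the divergence of a vector white noise with covariance $D\,L(dr)$. It describes uncorrelated dipoles placed on the zero set. At $\gamma=0$ the matrix $D$ does not depend on the cutoff function $m$.

## 4. The two-point function

The threshold can be seen directly for independent components. Take $w=0$ and $S=(1+|k|^2)^{-q/2}I$. The covariance is $G(r)I$, with $G(r)/G(0)=1-\frac12c_0^2r^{2H}+O(r^2)$ for some $c_0>0$. This expansion may be differentiated.

By Theorem 1(c), the known two-point expression [1, 2] remains valid without a cutoff when $\gamma>0$. With $K=\arcsin(G/G(0))$ and $r\ne0$, it reads
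$$\langle\rho(r)\rho(0)\rangle=\frac{(-1)^dd!}{(2\pi)^d}\,K''\Big(\frac{K'}r\Big)^{d-1}\sim-\frac{d!\,(c_0H)^d(1-H)}{(2\pi)^d}\,r^{d(H-2)}\qquad(r\to0).$$
The singularity is never integrable. The usual splitting into a self term $n_0\delta^d(r)$ and an integrable screening cloud is therefore lost, and (23) takes its place. The second moment of the cloud behaves at short distances like $\int_0r^{\gamma-1}dr$. It is finite exactly when $\gamma>0$, and its divergence otherwise agrees with (30).

## 5. Conclusions

The curvature formula holds to all orders for non-differentiable Gaussian fields with $H>1-2/d$, and this range cannot be enlarged. In the plane it covers every $0<H<1$. This includes the signed extremal points of a random surface whose gradient is only Hölder continuous.

For $H\le1-2/d$, small dipoles dominate the charge. The rescaled correlations of order $2n$ are then governed by the volume factor $(\det g)^{-1/2}$ of the $n$-point manifold, as in (32).

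In three dimensions the threshold is $H=1/3$. An incompressible Gaussian flow with the Kolmogorov spectrum, a model used in the study of stagnation points [15], is thus exactly critical. The variance of its smoothly weighted stagnation-point charge grows like $\log(1/\varepsilon)$.

We have assumed flat space and a stationary rough part with even covariance. Curved manifolds and the logarithmic case $H=0$ are not treated here.
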